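\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathptmx}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Capac}{cap}
\DeclareMathOperator{\h}{h}
\DeclareMathOperator{\Hol}{Hol}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[The Hardy number of Koenigs domains]{A Short Proof of the Sharp Bound for the Hardy Number of Koenigs Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Contreras, Cruz-Zamorano, Kourou and Rodr\'iguez-Piazza proved that a planar domain $\Omega$ with $\Omega+1\subseteq\Omega$ has Hardy number at least $1/2$ if its complement has positive logarithmic capacity, and has Hardy number zero otherwise. We give a short proof of this theorem. For each $p<1/2$ we write down a harmonic majorant of $|z|^p$ on $\Omega$, and we check it with the triangle inequality and Frostman's theorem. No harmonic measure or asymptotic estimate of potentials is needed.
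\end{abstract}

\maketitle

\section{Introduction}

The \textit{Hardy number} of a function $f$ holomorphic in the unit disc $\D$ records the Hardy spaces that contain it:
$$\h(f):=\sup\big(\{0\}\cup\{p>0: f\in H^p(\D)\}\big).$$
Following Hansen \cite{Hansen1970}, one attaches to a domain $\Omega\subseteq\C$ the number
$$\h(\Omega):=\inf\{\h(f): f\in\Hol(\D,\Omega)\},$$
where $\Hol(\D,\Omega)$ is the set of holomorphic maps from $\D$ into $\Omega$.

Much work has gone into reading $\h(\Omega)$ from the shape of $\Omega$. Starlike domains were treated in \cite{Hansen1970} and comb domains by Karafyllia \cite{Karafyllia}. For general domains, Ess\'en \cite{Essen} and Kim and Sugawa \cite{KimSugawa} expressed the Hardy number through harmonic measure, and Betsakos and Cruz-Zamorano \cite{BCZ} through the Green function. The domains that arise from iteration at an interior fixed point were studied by Poggi-Corradini \cite{PC}.

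Iteration without fixed points leads to Abel's equation $\sigma\circ\phi=\sigma+1$. The image of a solution $\sigma$ is a \textit{Koenigs domain}, that is, a domain $\Omega$ with $\Omega+1\subseteq\Omega$. As in \cite{CCKR}, we call a domain \textit{regular} when its complement in $\C$ has positive logarithmic capacity. The subject of this note is the following theorem of Contreras, Cruz-Zamorano, Kourou and Rodr\'iguez-Piazza; see \cite[Theorem 1.1]{CCKR} and \cite[Theorem 1.1]{CCKR2}.

\begin{theorem}\label{thm:hardy}
A Koenigs domain $\Omega$ satisfies $\h(\Omega)\geq 1/2$ if it is regular, and $\h(\Omega)=0$ if it is not. Thus regularity is equivalent to $\h(\Omega)\geq1/2$, and no Koenigs domain has its Hardy number in $(0,1/2)$.
\end{theorem}

The non-regular case is classical. For the regular case, the only earlier proof that we know is the one given in \cite{CCKR,CCKR2}. It places the equilibrium measure of a non-polar compact set on $n$ consecutive translates of that set, with weights taken from the arcsine law of $[0,n]$. A series of uniform estimates then determines the potential of this measure, on and near its support, up to an error $\mathcal O(n^{-1/2})$. This gives asymptotics for the capacity of the union of the translates and a bound for harmonic measure in large discs. The formula of Ess\'en, Kim and Sugawa converts that bound into the theorem.

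We neither use nor recover those finer estimates. We obtain the regular case from the next statement, whose proof takes about a page and does not involve invariance under translation.

\begin{theorem}\label{thm:majorant}
Let $\Omega\subseteq\C$ be a domain and let $\kappa,d>0$. Suppose that for each $n\in\N$ there is a compact set $E_n\subseteq\C\setminus\Omega$ such that
$$\Capac(E_n)\geq\kappa\qquad\text{and}\qquad E_n\subseteq\{w\in\C: n\leq|w|\leq n+d\}.$$
Then, for every $p\in(0,1/2)$, the function $|z|^p$ has a harmonic majorant on $\Omega$. In particular, $\h(\Omega)\geq1/2$.
\end{theorem}

The idea of adding up equilibrium potentials with weights comes from \cite{CCKR}. The simplification is to use all the sets at once, with the weight $t^{p-1}\,dt$ on $(0,+\infty)$ in place of the arcsine law. Because $p<1/2$, the sum has a positive main term of size $|z|^p$, so crude lower bounds suffice.

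The remaining ingredients are old. The main term comes from the integral $\int_0^\infty\log|1-r/t|\,t^{p-1}dt$, familiar from the minimum modulus of entire functions of order less than $1/2$ \cite[Chapter 3]{Boas}. Replacing points by their moduli is the device behind Beurling's projection theorem \cite[Section 4.5]{Ransford}. A hypothesis on annuli like ours appears in the Beurling estimate for random walks of Lawler and Limic \cite{LawlerLimic}.

Section \ref{sec:prelim} states the textbook facts that we use. Theorem \ref{thm:majorant} is proved in Section \ref{sec:proof1}, and Theorem \ref{thm:hardy} in Section \ref{sec:proof2}.

\begin{notation}
Throughout, $\N=\{1,2,\dots\}$, and $\lceil t\rceil$ is the least integer not smaller than $t$.
\end{notation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Logarithmic capacity}
For $X\subseteq\C$, put
$$\Capac(X)=\sup_\mu\,\exp\iint\log|z-w|\,d\mu(z)\,d\mu(w),$$
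where $\mu$ runs over the Borel probability measures with compact support contained in $X$. Sets of capacity zero, the empty set included, are called \textit{polar}. It is immediate from the definition that capacity is invariant under translations, and that a non-polar set has a non-polar compact subset.

The first of the next two results is used for regular domains, and the second for non-regular ones.

\begin{thm}[Frostman's Theorem]\label{thm:Frostman}
\cite[Theorems 3.1.2, 3.3.2 and 3.3.4]{Ransford}
Every non-polar compact set $E\subseteq\C$ carries a Borel probability measure $\nu$, its equilibrium measure, whose potential
$$U(z)=\int_E\log|z-w|\,d\nu(w)$$
is harmonic on $\C\setminus E$ and satisfies $U\geq\log\Capac(E)$ on $\C$.
\end{thm}

\begin{thm}[Extended Liouville Theorem]\label{thm:Liouville}
\cite[Section 3.6]{Ransford}
If $X\subseteq\C$ is closed and polar, then every subharmonic function on $\C\setminus X$ that is bounded above is constant.
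\end{thm}

\subsection{Hardy numbers}\label{subsec:hardy}
For $0<p<+\infty$, the space $H^p(\D)$ consists of the holomorphic functions $f$ on $\D$ for which the means of $|f|^p$ over the circles $|z|=r$, $0<r<1$, are bounded. If $H$ is harmonic on $\Omega$ and $H(z)\geq|z|^p$ there, then every $f\in\Hol(\D,\Omega)$ satisfies
\begin{equation}\label{eq:mean}
\frac1{2\pi}\int_0^{2\pi}|f(re^{i\theta})|^p\,d\theta\leq\frac1{2\pi}\int_0^{2\pi}H(f(re^{i\theta}))\,d\theta=H(f(0)).
\end{equation}
Hence $\h(\Omega)\geq p$. In the other direction, if $f\in H^p(\D)$, then $|f|^p$ has a least harmonic majorant on $\D$; see \cite[Section 2.6]{Duren}.

\section{Proof of Theorem \ref{thm:majorant}}\label{sec:proof1}

The threshold $1/2$ enters only through the following computation.

\begin{lemma}\label{lem:AB}
For $0<p<1/2$, the numbers
$$A=\int_0^1\log\Big(\frac{1-x}{x}\Big)\,x^{p-1}\,dx,\qquad B=-\int_0^1\log(1-x)\,x^{-p-1}\,dx$$
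are finite and satisfy $A>B>0$.
\end{lemma}

\begin{proof}
Integrating the series $-\log(1-x)=\sum_{j\geq1}x^j/j$ term by term, we get
$$A=\frac1{p^2}-\sum_{j=1}^\infty\frac1{j(j+p)},\qquad B=\sum_{j=1}^\infty\frac1{j(j-p)}>0.$$
Since $p<1/2$,
\begin{equation*}
A-B=\frac1{p^2}-\sum_{j=1}^\infty\frac2{j^2-p^2}>4-2\sum_{j=1}^\infty\Big(\frac1{j-1/2}-\frac1{j+1/2}\Big)=0.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:majorant}]
Fix $p\in(0,1/2)$. Let $U_n$ be the potential given by Theorem \ref{thm:Frostman} for the set $E_n$, and define
\begin{equation}\label{eq:u}
u(z)=\int_0^\infty\big(U_{\lceil t\rceil}(z)-\log t\big)\,t^{p-1}\,dt,\qquad z\in\Omega.
\end{equation}
Put $\rho=d+1$. Then $U_{\lceil t\rceil}(z)$ is an average of $\log|z-w|$ over points $w$ with
\begin{equation}\label{eq:annulus}
t\leq|w|\leq t+\rho.
\end{equation}

We first check that $u$ is harmonic. For $N\in\N$, the integral over $(0,N)$ is a constant plus a linear combination of $U_1,\dots,U_N$, so it is harmonic on $\Omega$. If $|z|\leq R$ and $t\geq2R$, then \eqref{eq:annulus} gives $t-R\leq|z-w|\leq t+R+\rho$, and so
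$$|U_{\lceil t\rceil}(z)-\log t|\leq\frac{2(R+\rho)}{t}.$$
As $t^{p-2}$ is integrable at infinity, \eqref{eq:u} converges locally uniformly, and $u$ is harmonic on $\Omega$.

We now bound $u$ from below. Let $z\in\Omega$, $r=|z|$ and $s=\max\{r-\rho,0\}$. Then
$$U_{\lceil t\rceil}(z)\geq
\begin{cases}
\log(s-t), & 0<t<s,\\
\log\kappa, & s<t<r,\\
\log(t-r), & t>r.
\end{cases}$$
The first and third lines follow from \eqref{eq:annulus} and the triangle inequality, and the second is Theorem \ref{thm:Frostman}. Therefore
$$u(z)\geq\int_0^s\log\Big(\frac{s-t}{t}\Big)t^{p-1}dt+\int_s^r\log\Big(\frac\kappa t\Big)t^{p-1}dt+\int_r^\infty\log\Big(1-\frac rt\Big)t^{p-1}dt.$$
The substitutions $t=sx$ and $t=r/x$ show that the first integral equals $As^p$ and the third equals $-Br^p$; these values are also correct when $s=0$ or $r=0$. The function $t^{p-1}\log(\kappa/t)$ is continuous on $(0,+\infty)$, is positive near $0$ and tends to $0$ at infinity, so it is bounded below by a constant $-M<0$. Since $r-s\leq\rho$, the second integral is at least $-M\rho$.

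Finally, $r^p\leq(s+\rho)^p\leq s^p+\rho^p$ and $A>0$. Hence
$$u(z)\geq As^p-M\rho-Br^p\geq(A-B)\,|z|^p-C,\qquad C:=A\rho^p+M\rho.$$
By Lemma \ref{lem:AB}, the function $H=(u+C)/(A-B)$ is a harmonic majorant of $|z|^p$ on $\Omega$. Now \eqref{eq:mean} gives $\h(\Omega)\geq p$, and we let $p$ increase to $1/2$.
\end{proof}

\section{Proof of Theorem \ref{thm:hardy}}\label{sec:proof2}

\begin{proof}[\bf Proof of Theorem \ref{thm:hardy}]
Write $X=\C\setminus\Omega$. The inclusion $\Omega+1\subseteq\Omega$ is equivalent to $X-1\subseteq X$.

Suppose that $\Omega$ is regular. Choose a non-polar compact set $E\subseteq X$, and $k\in\N$ such that $|w|\leq k$ on $E$. For $n\in\N$, the translate $E_n=E-(k+n)$ is contained in $X$, has the same capacity as $E$, and lies in the annulus $n\leq|w|\leq n+2k$. Theorem \ref{thm:majorant} gives $\h(\Omega)\geq1/2$.

Suppose now that $\Omega$ is not regular. We include the standard argument, which passes a majorant through the universal covering as in Rudin \cite{Rudin}. If $X$ is non-empty, then it is infinite. If $X$ is empty, we replace $\Omega$ by $\C\setminus\{0,1\}$, since $\h(\C)\leq\h(\C\setminus\{0,1\})$. In both cases $\Omega$ is unbounded, has polar complement, and admits a holomorphic universal covering map $f\colon\D\to\Omega$.

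Assume that $f\in H^p(\D)$ for some $p>0$, and let $v$ be the least harmonic majorant of $|f|^p$. For every deck transformation $\gamma$, the functions $v\circ\gamma$ and $v\circ\gamma^{-1}$ are also harmonic majorants of $|f|^p$. Both are therefore at least $v$, which forces $v\circ\gamma=v$. Thus $v=H\circ f$, where $H$ is harmonic on $\Omega$ and $H(z)\geq|z|^p$. Theorem \ref{thm:Liouville}, applied to $-H$, shows that $H$ is constant. This is impossible because $\Omega$ is unbounded. Hence $\h(f)=0$, and so $\h(\Omega)=0$.
\end{proof}

\begin{remark}
The value $1/2$ cannot be increased in either theorem. The slit plane $\C\setminus(-\infty,0]$ is a regular Koenigs domain, and its Riemann map $(1+z)^2/(1-z)^2$ does not belong to $H^{1/2}(\D)$. Accordingly, Euler's expansion of the cotangent shows that $A-B=(\pi/p)\cot(\pi p)$, which tends to $0$ as $p\to1/2$.
\end{remark}

\end{document}
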